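\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathsf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LL}{\widetilde{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quadratic FBSDEs with singular drift and measurable driver]{Differentiability and path regularity of quadratic forward-backward SDEs with singular drift and measurable driver}
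\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We study quadratic forward-backward SDEs whose drift lies in the local Krylov--R\"ockner class, whose driver is only measurable in time and in the forward variable, and whose terminal value is a bounded Lipschitz functional of the forward path. The Lipschitz constant of the driver in $y$ may grow like $|z|^2$. We prove that the solution is Malliavin differentiable, and that the control $Z$ is bounded and has path regularity of order $1/2$ with exponential moments. If the terminal value ignores an initial piece of the path, the solution is of class $C^1$ in the starting point, although no coefficient is assumed differentiable. If the driver is $C^1$ in $(y,z)$, the solution is differentiable exactly where the terminal value is. Examples show that neither the exponent $2$ nor the condition $d/p+2/q<1$ on the drift can be relaxed.

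\section{Introduction}

This paper is concerned with the Malliavin and classical differentiability of the forward-backward SDE (FBSDE)
\begin{align}
X^x_t&=x+\int_0^t b(s,X^x_s)\dd s+B_t,\label{sde}\\
Y^x_t&=\Phi(X^x)+\int_t^T g(s,X^x_s,Y^x_s,Z^x_s)\dd s-\int_t^T Z^x_s\cdot\mathrm{d}B_s,\label{bsde}
\end{align}
where $Y$ is real valued, $g$ grows quadratically in $z$ and $b$ is irregular. Bounded solutions of quadratic BSDEs go back to Kobylanski \cite{Kob}. Their differentiability is the usual route to the time regularity of $Z$, which governs the convergence of numerical schemes \cite{Zh}. For regular forward coefficients, differentiability was proved in \cite{KPQ} for Lipschitz drivers and in \cite{AIR,IR} for quadratic drivers.

Rough drifts were treated by Imkeller, Likibi Pellat and Menoukeu Pamen \cite{ILM}. They take $\Phi(X)=\phi(X_T)$ and a driver that is Lipschitz in $x$, locally in $(y,z)$, and whose Lipschitz constant in $y$ is of order $1+|z|^\alpha$ with $\alpha<1$. For $\phi,g\in C^1$ they prove Malliavin differentiability when $b$ is bounded, and classical differentiability when $b$ is bounded and H\"older continuous. For such H\"older drifts they also obtain path regularity, and they bound the error caused by truncating the driver at level $n$ by arbitrary negative powers of $n$.

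The strongest subsequent result that we know is due to Likibi Pellat, Che Fonka and Menoukeu Pamen \cite{LFM}. With the same Lipschitz conditions on the driver, they extend path regularity to a class of bounded Dini continuous drifts and to Lipschitz path functionals $\Phi$. They bound the moments of $\sup_t|Z_t|$, and note that the known results on boundedness of $Z$ do not apply in their setting. In the Markovian case with bounded drift, gradient bounds belong to classical parabolic theory \cite{LSU}; see \cite{LMT} for Malliavin differentiability of FBSDEs with measurable coefficients by way of the decoupling field.

We remove all regularity of $b$ and $g$ in $x$. The drift is uniformly locally in $L^q_tL^p_x$ with $d/p+2/q<1$, the functional $\Phi$ is bounded and Lipschitz, and $\alpha\le2$. The value $\alpha=2$ is the one needed for drivers such as $f(y)|z|^2$ with non-constant Lipschitz $f$. In the Markovian case we only need $g$ to be locally Lipschitz in $(y,z)$. We prove the following.
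\begin{itemize}
\item The control $Z$ is bounded (Theorem \ref{thm:bound}). Hence the truncation error is zero from a finite level on (Corollary \ref{cor:trunc}).
\item The pair $(Y,Z)$ is Malliavin differentiable (Theorem \ref{thm:mall}).
\item The map $x\mapsto(Y^x,Z^x)$ is Lipschitz. It is $C^1$ if $\Phi$ depends only on the path after a positive time, in particular in the Markovian case. If $g$ is $C^1$ in $(y,z)$, it is differentiable at a point if and only if $x\mapsto\Phi(X^x)$ is (Theorem \ref{thm:class}).
\item The sums of squared increments of $Z$ have an exponential moment, uniformly over all partitions. This gives path regularity of order $1/2$ (Theorem \ref{thm:path}).
\end{itemize}
Both ranges are sharp. For each $\alpha>2$ we construct a bounded driver for which Malliavin and classical differentiability fail. If $d/p+2/q\ge1$, then $Z$ need not be bounded and $Y^x$ need not be Lipschitz in $x$.

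The equation for a Malliavin derivative contains $\nabla_xg$ and $\nabla b$, which we cannot control. However, when $X$ is a Brownian motion, these terms cancel in the difference of two Malliavin derivatives taken at different times. A time average of Malliavin derivatives, on the other hand, can be integrated by parts. Our estimates combine these two facts, and lead to a path-dependent form of the second moment case of Davie's estimate \cite{Dav} (Proposition \ref{prop:davie}). Several ingredients are known. The integration by parts weights are those of Ma and Zhang \cite{MZ}, and the use of the summability of the partial derivatives of a Lipschitz functional comes from \cite{Zh}. Bounding $Z$ through Malliavin derivatives of approximating equations is the strategy of \cite{BE}, used with small BMO norms in \cite{HR}. The principle that small energy implies regularity comes from the theory of parabolic systems; see \cite{XZ} for Markovian BSDEs.

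Section \ref{sec:set} fixes the assumptions and collects preliminary results. Section \ref{sec:bound} contains existence, uniqueness and the bound on $Z$. In Section \ref{sec:second} we estimate the derivatives of $Z$. Differentiability is proved in Section \ref{sec:diff} and path regularity in Section \ref{sec:path}. The counterexamples are given in Section \ref{sec:sharp}, and the appendix deals with the forward equation.

\section{Setting and notation}\label{sec:set}

\subsection{Notation and assumptions}
Let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\PP)$, with augmented filtration $(\F_t)_{t\le T}$. For $k\ge2$, $\cS^k$ is the space of continuous adapted processes $Y$ with $Y^*:=\sup_t|Y_t|\in L^k$, and $\cH^k$ is the space of progressive processes $Z$ with $(\int_0^T|Z_t|^2\dd t)^{1/2}\in L^k$. We write $\|\cdot\|_{(k)}$ for the norm of $\cS^k\times\cH^k$, and use it also when the first component has jumps. The Malliavin derivative with respect to $B$ is $D$, and $\mathbb D^{1,k}$ are the usual Sobolev spaces \cite{Nua}. The space $\mathbb L_{1,2}$ consists of the processes $Z\in\cH^2$ with $Z_t\in\mathbb D^{1,2}$ for a.e.\ $t$ and $\E\iint|D_rZ_t|^2\dd r\dd t<\infty$.

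Fix $p,q\in[2,\infty)$ with $d/p+2/q<1$. Let $\LL$ be the space of Borel functions $F$ on $[0,T]\times\R^d$ with
\[
\|F\|_{\LL}:=\sup_{y\in\R^d}\|F\|_{L^q(0,T;L^p(y+[0,1]^d))}<\infty .
\]
It contains all bounded Borel functions. The next assumption is in force everywhere except in Section \ref{sec:sharp}.

\begin{assum}\label{ass}
There are a constant $\Lambda$ and a non-decreasing $f:\R_+\to\R_+$ such that:
\begin{itemize}
\item[(B)] $\|b\|_{\LL}\le\Lambda$.
\item[(T)] $\Phi:C([0,T];\R^d)\to\R$ satisfies $|\Phi|\le\Lambda$ and $|\Phi(\omega)-\Phi(\omega')|\le\Lambda\sup_t|\omega_t-\omega'_t|$.
\item[(G1)] $g$ is Borel and $|g(t,x,y,z)|\le\Lambda(1+|y|)+f(|y|)|z|^2$.
\item[(G2)] For $|y|,|y'|\le R$, with $m=1+|z|+|z'|$,
\[
|g(t,x,y,z)-g(t,x,y',z')|\le f(R)\big(m^2|y-y'|+m|z-z'|\big).
\]
\end{itemize}
In the \emph{Markovian case} $\Phi(\omega)=\phi(\omega_T)$, condition (G2) may be replaced by the requirement that $g$ be locally Lipschitz in $(y,z)$, uniformly in $(t,x)$.
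\end{assum}

Condition (G1) includes the boundedness of $g(\cdot,\cdot,0,0)$, which the existence theorem of \cite{ILM} also requires. Constants $C$ depend on $d,T,p,q$, on the bounds in Assumption \ref{ass} and on the order of the moment considered. They do not depend on $x$.

\subsection{Preliminary results}
We call $X_t=x+B_t+\int_0^t\mu_s\dd s$ \emph{admissible} if $x$ is deterministic, $\mu$ is progressive and $\E\exp(\lambda\int_0^T|\mu|^2\dd s)<\infty$ for every $\lambda$. A family of processes is admissible if these moments are bounded over the family. Under
\[
\Q:=\mathcal E\Big(-\int\mu\cdot\mathrm{d}B\Big)_T\,\PP
\]
the process $X-x$ is an $(\F_t)$-Brownian motion. We write $\EQ$ for the expectation under $\Q$, and $\EQ_t=\EQ[\,\cdot\,|\F_t]$. The density and its inverse have all moments. Hence, uniformly over an admissible family,
\begin{equation}\label{change}
\E|\xi|\le C(\EQ|\xi|^2)^{1/2},\qquad \EQ|\xi|\le C(\E|\xi|^2)^{1/2}.
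\end{equation}
Fix $\kappa>2$ with $1/\kappa>1/q+d/(2p)$, and set
\[
\gamma=\tfrac12-\tfrac1\kappa,\qquad N_{t,v}=\frac{X_v-X_t}{v-t}.
\]

\begin{lemm}\label{lem:gauss}
Let $X$ be admissible, $F\in\LL$ and $\beta_v=1+|F(v,X_v)|$. For each $a<T$ there is an $\F_a$-measurable function $\ell_a$ with $\|\ell_a\|_{L^\kappa(a,T)}\le C$ and
\begin{equation}\label{g1}
\EQ_a\big[\beta_v^2\big(1+(v-t)|N_{t,v}|^2\big)\big]\le\ell_a(v)^2,\qquad a\le t<v .
\end{equation}
Put $\varpi_a(t,s)=\|\ell_a\|^2_{L^\kappa(t,s)}(s-t)^{2\gamma}$. Then, for $a\le t<s$ and $\lambda>0$,
\begin{gather}
\EQ_a\int_t^s\beta_v^2\dd v+\Big(\int_t^s\frac{\ell_a(v)}{\sqrt{v-t}}\dd v\Big)^2\le C\varpi_a(t,s)\le C(s-t)^{2\gamma},\label{g2}\\
\int_t^s\Big(\EQ_t\int_r^s\frac{\beta_v^2\dd v}{(v-t)^2}\Big)^{1/2}\dd r\le C(s-t)^\gamma,\qquad
\EQ_a\exp\Big(\lambda\int_a^T\beta_v^2\dd v\Big)\le C_\lambda .\label{g3}
\end{gather}
The sum of $\varpi_a$ over the intervals of any partition of $[a,T]$ is at most $C$. The constants depend on $F$ only through $\|F\|_{\LL}$.
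\end{lemm}

\begin{proof}
Let $\mathsf p_\sigma$ be the heat kernel. We have $(1+|y|^2/\sigma)\mathsf p_\sigma(y)\le C\mathsf p_{2\sigma}(y)$. Thus the left side of \eqref{g1} is at most $C\int(1+|F(v,y)|^2)\mathsf p_{2(v-a)}(y-X_a)\dd y$. By H\"older's inequality on unit cubes we may take
\[
\ell_a(v)=C+C(v-a)^{-d/(2p)}\sum_{j\in\mathbb Z^d}e^{-c|j|^2}\|F(v,\cdot)\|_{L^p(X_a+j+[0,1]^d)} .
\]
This function is bounded in $L^\kappa$ by the choice of $\kappa$. H\"older's inequality gives \eqref{g2}, the bound on the sums of $\varpi_a$, and
$\int_r^s\ell_t(v)^2(v-t)^{-2}\dd v\le C(r-t)^{2\gamma-2}$. The latter yields the first bound in \eqref{g3}. The second is Khasminskii's lemma, applied on short intervals.
\end{proof}

\begin{lemm}\label{lem:lusin}
Let $X,X^1,X^2,\dots$ be an admissible family with $X^n\to X$ uniformly in probability. Let $F_n,F$ take values in a separable Banach space and be bounded in $\LL$, with $F_n\to F$ in $L^2_{\rm loc}$. Then $\int_0^T|F_n(t,X^n_t)-F(t,X_t)|^2\dd t\to0$ in every $L^k$.
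\end{lemm}

\begin{proof}
All moments are bounded by \eqref{change} and \eqref{g3}, so convergence in probability suffices. For a mollification $F'$ of $F$ we have $F'(t,X^n_t)\to F'(t,X_t)$ by continuity. It remains to make $\int|F_n-F'|^2(t,X^n_t)\dd t$ small, together with its analogue for $F$ and $X$. By \eqref{change} we may work under the corresponding measure $\Q$. The contribution of $[0,\eps]$ is uniformly small by \eqref{g2}, and the path leaves a large ball with small probability. The remaining part has expectation at most $C_\eps$ times a squared local $L^2$ norm of $F_n-F'$.
\end{proof}

By \cite{KR,XXZZ}, equation \eqref{sde} has a strong solution, which is unique among processes with $\int_0^T|b(t,X_t)|^2\dd t<\infty$. Girsanov's theorem and \eqref{g3} show that the family $(X^x)_{x\in\R^d}$ is admissible. The following variant of results in \cite{FF,XXZZ} is proved in Appendix \ref{app}.

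\begin{lemm}\label{lem:forward}
For every $k$, the map $x\mapsto X^x\in\cS^k$ is of class $C^1$, and $\nabla X^x$ and $(\nabla X^x)^{-1}$ are bounded in $\cS^k$ uniformly in $x$. Moreover $X^x_t\in\mathbb D^{1,k}$, and $D_rX^x_t=\nabla X^x_t(\nabla X^x_r)^{-1}$ for $r\le t$.
\end{lemm}

\section{Well-posedness and boundedness of the control}\label{sec:bound}

The aim of this section is the following theorem.

\begin{thm}[Existence, uniqueness and boundedness]\label{thm:bound}
The BSDE \eqref{bsde} has a unique solution in $\cS^\infty\times\cH^2$. There is a constant $K_0$, independent of $x$, such that $|Y^x|+|Z^x|\le K_0$, $\mathrm{d}t\otimes\PP$-a.e.
\end{thm}

We first prove the bound for smooth data and then pass to the limit.

\subsection{Smooth data}
We call the data \emph{smooth} if $b,g\in C_b^\infty$ and $\Phi(\omega)=\varphi(\omega_{\tau_1},\dots,\omega_{\tau_N})$, where $0=\tau_0<\dots<\tau_N=T$ and $\varphi\in C_b^\infty$. By (T),
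\begin{equation}\label{tv}
\sum_i|\nabla_i\varphi|\le\Lambda .
\end{equation}
Set $G(t,x,y,z)=g(t,x,y,z)+b(t,x)\cdot z$. For $j=N,\dots,1$, let $u_j(t,x_1,\dots,x_{j-1},x)$ solve
\[
\partial_tu_j+\tfrac12\Delta_xu_j+G(t,x,u_j,\nabla_xu_j)=0\quad\text{on }[\tau_{j-1},\tau_j],
\]
with $u_N(T,\cdot)=\varphi$ and $u_j(\tau_j,x_1,\dots,x_{j-1},x)=u_{j+1}(\tau_j,x_1,\dots,x_{j-1},x,x)$. These are semilinear heat equations with a smooth nonlinearity that is globally Lipschitz in $(y,z)$. Their solutions have bounded derivatives of all orders. None of our constants will depend on these qualitative bounds, or on the times $\tau_i$.

Let $X$ be any admissible process, and put $\beta_t=1+|b(t,X_t)|$. For $t\in[\tau_{j-1},\tau_j)$, and for $t=T$ when $j=N$, evaluate at $(t,X_{\tau_1},\dots,X_{\tau_{j-1}},X_t)$ to define
\[
Y_t=u_j,\quad Z_t=\nabla_xu_j,\quad \Gamma_t=\nabla_x^2u_j,\quad U^i_t=\nabla_{x_i}u_j,\quad V^i_t=\nabla_x\nabla_{x_i}u_j\qquad(i<j).
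\]
The rows of $V^i$ correspond to the coordinates of $x_i$. From now on, sums over $i$ run over $1\le i<N$. With $G_t=G(t,X_t,Y_t,Z_t)$, It\^o's formula gives
\[
\mathrm{d}Y_t=-G_t\dd t+Z_t\cdot\mathrm{d}X_t,\qquad Y_T=\Phi(X).
\]
For $r\le r'\le t$ put $(U^{r,r'}_t,V^{r,r'}_t)=\sum_{r<\tau_i\le r'}(U^i_t,V^i_t)$. Let
\[
\cL_t(U,V)=\partial_yG(t,X_t,Y_t,Z_t)\,U+V\,\nabla_zG(t,X_t,Y_t,Z_t).
\]
We denote by $\cD$ the Malliavin derivative with respect to the $\Q$-Brownian motion $X-x$. For $r\le t$ we use the versions
\[
\cD_rY_t=Z_t+U^{r,t}_t,\quad \cD_rZ_t=\Gamma_t+V^{r,t}_t,\quad \cD_rG_t=\nabla_xG(t,X_t,Y_t,Z_t)+\cL_t(\cD_rY_t,\cD_rZ_t).
\]
The processes $U^i$ are continuous on $[\tau_i,T]$, and $Z$ jumps by $-U^i_{\tau_i}$ at $\tau_i$. So $\cD_rY$ is continuous on $[r,T]$. Differentiating the PDE and using It\^o's formula, we find
\begin{align}
\mathrm{d}\cD_rY_t&=-\cD_rG_t\dd t+\cD_rZ_t\dd X_t,& \cD_rY_r&=Z_r,\label{eqD}\\
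\mathrm{d}U^i_t&=-\cL_t(U^i_t,V^i_t)\dd t+V^i_t\dd X_t,& U^i_T&=\nabla_i\varphi .\label{eqU}
\end{align}
The term $\nabla_xG$ is absent from \eqref{eqU}, and also from
\begin{equation}\label{cancel}
\cD_rG_t-\cD_{r'}G_t=\cL_t(U^{r,r'}_t,V^{r,r'}_t).
\end{equation}
For a smooth cylindrical functional $F$ of $X$, Gaussian integration by parts reads
\begin{equation}\label{ibp}
\EQ_t\big[\bar\cD_{t,v}F\big]=\EQ_t[FN_{t,v}],\qquad \bar\cD_{t,v}F:=\frac1{v-t}\int_t^v\cD_rF\dd r .
\end{equation}
In the Markovian case we take $N=1$. All the terms $U,V$ are then absent, and (G2) is not used in the estimates for smooth data.

\subsection{A priori estimates}
In this subsection the data are smooth.

\begin{lemm}\label{lem:energy}
We have $|Y|\le M$, with $M$ depending only on $\Lambda$ and $T$. For $t\le s$ and every $\F_t$-measurable $\eta$ with $|\eta|\le M$,
\begin{equation}\label{energy}
\EQ_t\int_t^s|Z_v|^2\dd v\le C\,\EQ_t|Y_s-\eta|+C(s-t)^{2\gamma}.
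\end{equation}
In particular $\EQ_t\int_t^T|G_v|\dd v\le C$.
\end{lemm}

\begin{proof}
We have $|G_t|\le\Lambda(1+|Y_t|)+(f(|Y_t|)|Z_t|+\beta_t)|Z_t|$. A Girsanov transformation with bounded integrand removes the last term, and Gronwall's lemma bounds $Y$. Consequently $|G_t|\le C\beta_t^2+(f(M)+\frac12)|Z_t|^2$. Now apply It\^o's formula to the non-negative process $\cosh(\lambda(Y_v-\eta))-1$, with $\lambda=2f(M)+2$, and use \eqref{g2}.
\end{proof}

\begin{lemm}\label{lem:mean}
Let $h=s-t>0$ and $1+|Z|\le K$ on $[t,s]$. Suppose that, for each $r\in[t,s]$, we have $|U^{t,r}|\le A$ on $[r,s]$ and $\EQ_r\int_r^s|V^{t,r}_v|^2\dd v\le A^2$. Then
\[
\Big|\EQ_t\int_t^s\cD_tG_v\dd v\Big|\le C(K+A)\big(K\sqrt h+h^\gamma\big)+CAK^2h .
\]
\end{lemm}

\begin{proof}
By \eqref{cancel}, \eqref{ibp} and Fubini's theorem,
\[
\EQ_t\int_t^s\cD_tG_v\dd v=\EQ_t\int_t^sG_vN_{t,v}\dd v+\int_t^s\EQ_t\int_r^s\frac{\cL_v(U^{t,r}_v,V^{t,r}_v)}{v-t}\dd v\dd r .
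\]
Since $|G_v|\le CK(K+\beta_v)$, the first term is at most $CK(K\sqrt h+h^\gamma)$, by \eqref{g1} and \eqref{g2}. In the second term we use $|\cL_v(U,V)|\le CK^2|U|+C(K+\beta_v)|V|$. The part containing $U$ is at most $CAK^2h$. By the Cauchy--Schwarz inequality and \eqref{g3}, the part containing $V$ is at most $CA(K\sqrt h+h^\gamma)$.
\end{proof}

Define $L(c)=\sup\{\|\cD_rY_t\|_\infty:\ c\le t\le T,\ r\le t\}$. This quantity bounds $Z$ on $[c,T]$, and $L(T)\le\Lambda$ by \eqref{tv}.

\begin{lemm}\label{lem:eps}
There are $\eps\in(0,1)$ and $C$ with the following property. If $a<c$, $(c-a)^\gamma\le\eps$ and $\EQ_t\int_t^c|Z_v|^2\dd v\le\eps^2$ for all $t\in[a,c]$, then $L(a)\le C(1+L(c))$.
\end{lemm}

\begin{proof}
The constants in this proof do not depend on $\eps$. Let $r\le r'\le c$ and $(U,V)=(U^{r,r'},V^{r,r'})$. Then $|U_c|=|\cD_rY_c-\cD_{r'}Y_c|\le2L(c)$. Let $A$ be the least constant such that $|U_t|^2+\EQ_t\int_t^c|V|^2\dd v\le A^2$ for all $t\in[a\vee r',c]$. By (G2),
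\[
|\cL_v(U,V)|\le C(\beta_v+|Z_v|)^2|U|+C(\beta_v+|Z_v|)|V|,
\]
and $\EQ_t\int_t^c(\beta+|Z|)^2\dd v\le C\eps^2$. It\^o's formula for $|U|^2$ gives $A^2\le4L(c)^2+C\eps A^2$. For small $\eps$ we obtain
\begin{equation}\label{A}
A\le3L(c).
\end{equation}

Let $K=1+\sup_{t\in[a,c]}\|Z_t\|_\infty$. Fix $t\in[a,c)$, and put $s=(t+\eps K^{-2})\wedge c$ and $h=s-t$. By \eqref{eqD}, \eqref{A} and Lemma \ref{lem:mean},
\[
|Z_t-\EQ_t\cD_tY_s|\le C\sqrt\eps\,K+CL(c).
\]
If $s=c$, then $|\cD_tY_s|\le L(c)$. Otherwise $h=\eps K^{-2}$, and \eqref{ibp} gives
\[
\EQ_t\cD_tY_s=\EQ_t[(Y_s-Y_t)N_{t,s}]+\frac1h\int_t^s\EQ_tU^{t,r}_s\dd r .
\]
We have $\EQ_v\int_v^s|G|\le C\eps^2$ for all $v\in[t,s]$. Hence $\EQ_t(\int_t^s|G|)^2\le C\eps^4$, and so $\EQ_t|Y_s-Y_t|^2\le C\eps^2$. It follows that
\[
|\EQ_t\cD_tY_s|\le C\eps h^{-1/2}+3L(c)=C\sqrt\eps\,K+3L(c).
\]
In both cases, taking the supremum over $t$ gives $K\le1+C\sqrt\eps\,K+CL(c)$. For small $\eps$ this yields $K\le C(1+L(c))$. We conclude by \eqref{A}, since $\cD_rY_t=Z_t+U^{r,t}_t$.
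\end{proof}

\begin{prop}\label{prop:bound}
We have $L(0)\le C$.
\end{prop}

\begin{proof}
Let $L^*(t)$ be the supremum of $L(t)$ over all admissible $X$ and all smooth data satisfying Assumption \ref{ass} with the given bounds. The set $I=\{t:L^*(t)<\infty\}$ is an interval containing $T$. Let $t_*=\inf I$, and suppose that $0\notin I$.

Fix an integer $n$. Choose successively $s_0\ge s_1\ge\dots\ge s_n$ in $I$, and then $a\in[0,t_*]\setminus I$, so close to $t_*$ that
\[
s_0-a\le\frac1n,\qquad L^*(s_{j-1})\sqrt{s_j-a}\le\frac1n\quad(1\le j\le n).
\]
This is possible whether or not $t_*\in I$, and the choice does not depend on the data. For $t\in[a,s_n]$ put $\eta_j=\EQ_tY_{s_{j-1}}$. The BSDE and the Clark--Ocone formula give
\[
\EQ_t|Y_{s_j}-\eta_j|\le\EQ_t\big|Y_{s_j}-\EQ_{s_j}Y_{s_{j-1}}\big|+\EQ_t\big|\EQ_{s_j}Y_{s_{j-1}}-\eta_j\big|
\le\EQ_t\int_{s_j}^{s_{j-1}}|G_v|\dd v+\frac1n .
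\]
By Lemma \ref{lem:energy}, the sum of the right sides over $j$ is at most $C$. Thus $\min_j\EQ_t|Y_{s_j}-\eta_j|\le C/n$ almost surely. By \eqref{energy},
\[
\EQ_t\int_t^{s_n}|Z_v|^2\dd v\le\min_{1\le j\le n}\EQ_t\int_t^{s_j}|Z_v|^2\dd v\le Cn^{-1}+Cn^{-2\gamma},
\]
with $C$ independent of $n$. For large $n$, Lemma \ref{lem:eps} gives $L^*(a)\le C(1+L^*(s_n))<\infty$. This contradicts $a\notin I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bound}}
We approximate the data as follows. Extend $b$ and $g$ by zero for $t\notin[0,T]$, and let $b_n$ be space-time mollifications of $b$. To obtain $g_n$, multiply $g$ by smooth cut-offs $\chi(|y|/n)\chi(|z|/n)$. Then mollify in $(y,z)$ so finely that the function changes by at most $1/n$, and mollify in $(t,x)$ at scale $1/n$. To obtain $\Phi_n$, take $\tau_i=iT/n$, evaluate $\Phi$ on the polygonal line through $(0,x_1),(\tau_1,x_1),\dots,(\tau_n,x_n)$, and mollify in $(x_1,\dots,x_n)$ at scale $1/n$. In the Markovian case simply mollify $\phi$.

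These data are smooth and satisfy Assumption \ref{ass} with bounds independent of $n$. We have $\Phi_n\to\Phi$ pointwise. For a.e.\ $(t,x)$, we have $g_n\to g$ locally uniformly in $(y,z)$. We write $\Psi^n(X)=(Y^n,Z^n)$ for the corresponding pair, regarded as a functional of the path $X$. By Lemma \ref{lem:energy} and Proposition \ref{prop:bound}, $|Y^n|+|Z^n|\le K_0$.

\emph{Existence.} Let $\bar g$ be the composition of $g$ with the projection of $(y,z)$ on the ball of radius $K_0$. This driver is Lipschitz in $(y,z)$. Let $(Y^x,Z^x)$ solve \eqref{bsde} with $\bar g$ in place of $g$. The pair $\Psi^n(X^x)$ solves the same equation with terminal value $\Phi_n(X^x)$ and with the additional term
\[
(g_n-g)(t,X^x_t,Y^n_t,Z^n_t)+Z^n_t\cdot(b_n-b)(t,X^x_t)
\]
in the driver. This term tends to $0$ in $\cH^2$ by Lemma \ref{lem:lusin}. The stability estimate for Lipschitz BSDEs \cite{KPQ} gives $\Psi^n(X^x)\to(Y^x,Z^x)$ in $\cS^2\times\cH^2$. Hence $|Y^x|+|Z^x|\le K_0$, and $(Y^x,Z^x)$ solves \eqref{bsde}.

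\emph{Uniqueness.} Let $(Y',Z')\in\cS^\infty\times\cH^2$ be another solution. It\^o's formula for $\cosh(\lambda Y')$ shows that $\int Z'\cdot\mathrm{d}B$ is a BMO martingale. Since $Z^x$ is bounded,
\[
|g(t,X^x_t,Y'_t,Z'_t)-g(t,X^x_t,Y^x_t,Z^x_t)|\le C|Y'_t-Y^x_t|+C(1+|Z'_t|)|Z'_t-Z^x_t|,
\]
where $C$ may depend on $\|Y'\|_{\cS^\infty}$. Here we use the local Lipschitz property if $|Z'_t|\le K_0+1$, and (G1) otherwise. Linearisation and Girsanov's theorem for BMO martingales \cite{Kaz} give $Y'=Y^x$, and then $Z'=Z^x$. \qed

\begin{remark}\label{rem:Psi}
The law of $X^x$ is equivalent to the Wiener measure $\mathbf W_x$ with starting point $x$. So $\Psi^n$ converges in $\mathbf W_x$-probability for every $x$. Therefore, for every admissible $X$, the limit $\Psi(X)=\lim_n\Psi^n(X)$ exists in all the spaces $\cS^k\times\cH^k$. This pair $(Y,Z)$ is bounded by $K_0$ and satisfies
\[
\mathrm{d}Y_t=-\big(g(t,X_t,Y_t,Z_t)+b(t,X_t)\cdot Z_t\big)\dd t+Z_t\cdot\mathrm{d}X_t,\qquad Y_T=\Phi(X).
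\]
\end{remark}

\section{Estimates for the derivatives of the control}\label{sec:second}

In this section the data are smooth and $X$ is admissible. By Proposition \ref{prop:bound},
\[
|G_t|\le C\beta_t,\qquad|\cL_t(U,V)|\le C(|U|+\beta_t|V|),\qquad |U^{r,r'}_t|\le C .
\]
It\^o's formula for $|U^{r,r'}|^2$ then gives $\EQ_{r'}\int_{r'}^T|V^{r,r'}_v|^2\dd v\le C$. From Lemma \ref{lem:mean}, \eqref{cancel} and \eqref{g2} we deduce that
\begin{equation}\label{mean}
|\EQ_t\cD_rY_s-\cD_rY_t|=\Big|\EQ_t\int_t^s\cD_rG_v\dd v\Big|\le C(s-t)^\gamma,\qquad r\le t\le s .
\end{equation}

Let $S_t=\exp(\int_0^t\partial_yG\dd v)\,\mathcal E(\int\nabla_zG\cdot\mathrm{d}X)_t$, with the derivatives taken along the solution, and let $\Theta_a=\sup_{v\ge a}S_T/S_v$. By \eqref{g3}, $\EQ_a\Theta_a^k\le C$ for every $k$. The solution of the linear equation \eqref{eqU} is $U^i_v=\EQ_v[S_TS_v^{-1}\nabla_i\varphi]$. Hence
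\begin{equation}\label{Ui}
|U^i_v|\le\EQ_v\big[\Theta_a|\nabla_i\varphi|\big],\qquad v\ge a\vee\tau_i .
\end{equation}
Define
\[
\nu_a(t,s)=\EQ_a\Big[\Theta_a\sum_{t<\tau_i\le s}|\nabla_i\varphi|\Big].
\]
This is an additive function of the interval, and $\nu_a(a,T)\le C$ by \eqref{tv}.

The next proposition is the main estimate of the paper. It controls the integral in \eqref{mean} in square mean, without using any derivative of $b$ or $g$ in $x$.

\begin{prop}\label{prop:davie}
Let $a\le t<s$, $h=s-t$, $\varpi=\varpi_a(t,s)$ and $\nu=\nu_a(t,s)$. Then
\[
\EQ_a\Big|\int_t^s\cD_tG_v\dd v\Big|^2\le C(\varpi+h^\gamma\nu),\qquad
\EQ_a\Big[|U^{t,s}_s|^2+\int_t^s|V^{t,v}_v|^2\dd v\Big]\le C(\varpi+\nu).
\]
\end{prop}

\begin{proof}
\emph{Step 1: derivatives in the past variables.} For $\theta\in(0,1]$ and $v\in[t,s]$ set
\[
(R^\theta_v,\rho^\theta_v)=(U^{t,r}_v,V^{t,r}_v)\quad\text{with }r=t+\theta(v-t).
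\]
Between its jumps, $R^\theta$ satisfies $\mathrm{d}R^\theta=-\cL(R^\theta,\rho^\theta)\dd v+\rho^\theta\dd X$. It jumps by $U^i_{\sigma_i}$ at the deterministic times $\sigma_i=t+(\tau_i-t)/\theta$ that lie in $(t,s]$. By \eqref{Ui}, both $\EQ_a\sum|\Delta R^\theta|$ and $\EQ_a|R^\theta_s|$ are at most $\nu$. Since $|R^\theta|\le C$, It\^o's formula for $|R^\theta|^2$ gives
\[
\EQ_a\int_t^s|\rho^\theta|^2\dd v\le C\nu+C\,\EQ_a\int_t^s(1+\beta|\rho^\theta|)\dd v .
\]
By Young's inequality and \eqref{g2},
\begin{equation}\label{s1}
\EQ_a\Big[|R^\theta_s|^2+\int_t^s\big(|\rho^\theta|^2+|\cL(R^\theta,\rho^\theta)|\big)\dd v\Big]\le C(\varpi+\nu).
\end{equation}
For $\theta=1$ this contains the second assertion.

\emph{Step 2: an auxiliary process.} For $v\in[t,s]$ let
\[
\tilde Y_v=\EQ_v\int_v^sG_{v'}\dd v'=Y_v-\EQ_vY_s .
\]
Like $Y_v$, this is a smooth function of $X_v$ and of the $X_{\tau_i}$ with $\tau_i\le v$. Define $\tilde Z,\tilde\Gamma,\tilde U^i,\tilde V^i,\tilde R^\theta,\tilde\rho^\theta$ from this function as before. The processes $\cD_r\tilde Y$ and $\tilde U^i$ have the same $\mathrm{d}v$-terms as $\cD_rY$ and $U^i$, and they vanish at time $s$. In particular $\cD_r\tilde Y_v=\EQ_v\int_v^s\cD_rG$, so \eqref{mean} gives
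\begin{equation}\label{small}
|\tilde Z_v|+|\tilde R^\theta_v|\le Ch^\gamma .
\end{equation}
Moreover $\tilde U^i_v=U^i_v-\EQ_vU^i_s$ satisfies \eqref{Ui} with a factor $2$. Thus $\EQ_a\sum|\Delta\tilde R^\theta|$ and $\EQ_a\sum|\Delta\tilde Z|$ are at most $2\nu$. It\^o's formula for $|\tilde R^\theta|^2$, with \eqref{s1} and \eqref{small}, yields
\begin{equation}\label{s2}
\EQ_a\int_t^s|\tilde\rho^\theta|^2\dd v\le Ch^\gamma(\varpi+\nu).
\end{equation}

\emph{Step 3: integration by parts.} Between jumps, $\mathrm{d}\tilde Z_v=-\cD_vG_v\dd v+\tilde\Gamma_v\dd X_v$. By \eqref{cancel} and the definitions,
\begin{align*}
\bar\cD_{t,v}G_v&=\cD_vG_v+\int_0^1\cL_v(R^1_v-R^\theta_v,\rho^1_v-\rho^\theta_v)\dd\theta,\\
\bar\cD_{t,v}\tilde Z_v&=\tilde\Gamma_v+\int_0^1(\tilde\rho^1_v-\tilde\rho^\theta_v)\dd\theta .
\end{align*}
Let $e=\sup_{v\in[t,s]}\EQ_a|\tilde Z_v|^2+\EQ_a\int_t^s|\tilde\Gamma|^2\dd v$, which is finite. It\^o's formula for $|\tilde Z|^2$, the first identity, \eqref{s1} and \eqref{small} give
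\[
e\le C\int_t^s\big|\EQ_a[\tilde Z_v\cdot\bar\cD_{t,v}G_v]\big|\dd v+Ch^\gamma(\varpi+\nu).
\]
Applying \eqref{ibp} to the components of $G_v\tilde Z_v$, we get
\[
\EQ_a[\tilde Z_v\cdot\bar\cD_{t,v}G_v]=\EQ_a\big[G_v\big(\tilde Z_v\cdot N_{t,v}-\tr\bar\cD_{t,v}\tilde Z_v\big)\big].
\]
By \eqref{g1}, the first term on the right is at most $C\sqrt e\,\ell_a(v)(v-t)^{-1/2}$. For the second we use the Cauchy--Schwarz inequality, the second identity and \eqref{s2}. With \eqref{g2} we arrive at
\[
e\le C\varpi^{1/2}\big(e+h^\gamma(\varpi+\nu)\big)^{1/2}+Ch^\gamma(\varpi+\nu).
\]
Hence $e\le C(\varpi+h^\gamma\nu)$. Finally, the equation for $\cD_t\tilde Y$ reads
\[
\int_t^s\cD_tG_v\dd v=\tilde Z_t+\int_t^s(\tilde\Gamma_v+\tilde\rho^1_v)\dd X_v ,
\]
and the first assertion follows from the bound on $e$ and \eqref{s2}.
\end{proof}

\begin{cor}\label{cor:gamma}
For every $a<T$ and all $a\le t_0<\dots<t_m\le T$,
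\[
\EQ_a\int_a^T\big(|\cD_aZ_v|^2+|\Gamma_v|^2\big)\dd v\le C,\qquad \EQ_a\sum_{j<m}|Z_{t_{j+1}}-Z_{t_j}|^2\le C .
\]
\end{cor}

\begin{proof}
By \eqref{eqD}, $\int_a^T\cD_aZ\dd X=\cD_aY_T-Z_a+\int_a^T\cD_aG\dd v$. Also $\Gamma_v=\cD_aZ_v-V^{a,v}_v$. Propositions \ref{prop:bound} and \ref{prop:davie} therefore give the first bound. Next,
\[
Z_s-Z_t=-\int_t^s\cD_tG_v\dd v+\int_t^s(\Gamma_v+V^{t,v}_v)\dd X_v-U^{t,s}_s .
\]
So $\EQ_a|Z_s-Z_t|^2\le C\big(\varpi_a(t,s)+\nu_a(t,s)+\EQ_a\int_t^s|\Gamma|^2\dd v\big)$. Summing over the intervals proves the second bound.
\end{proof}

The derivative of the path functional $(Y,Z)$ at $X$, in the direction of a path $J$, is
\begin{equation}\label{dJ}
\partial_JY_t=Z_t\cdot J_t+\sum_{\tau_i\le t}U^i_t\cdot J_{\tau_i},\qquad
\partial_JZ_t=\Gamma_tJ_t+\sum_{\tau_i\le t}(V^i_t)^\top J_{\tau_i}.
\end{equation}
We shall take for $J$ a derivative of the forward process, which need not have finite variation. For this reason we need a bound in terms of $J^*$ alone.

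\begin{prop}\label{prop:J}
For every $k\ge2$ and every adapted c\`adl\`ag $J$,
\[
\|(\partial_JY,\partial_JZ)\|_{(k)}\le C\|J^*\|_{L^{8k}},
\]
uniformly for $X$ in an admissible family.
\end{prop}

\begin{proof}
Denote the two sums in \eqref{dJ} by $R_t$ and $\rho_t$. By \eqref{tv} and \eqref{Ui} with $a=t$, we have $|R_t|+|\partial_JY_t|\le CJ^*$. Put $\Sigma=\sum_i|U^i_{\tau_i}|$. The dual Doob inequality \cite{Gar} and \eqref{Ui} give $\|\Sigma\|_{L^m(\Q)}\le m\Lambda\|\Theta_0\|_{L^m(\Q)}$ for all $m\ge1$. Between its jumps, $R$ solves the linear equation with martingale integrand $\rho$, and $\sum|\Delta R|\le J^*\Sigma$. It\^o's formula for $R^2$ and Young's inequality give
\[
\int_0^T|\rho|^2\dd t\le C(J^*)^2\Big(1+\Sigma+\int_0^T\beta^2\dd t\Big)+4\Big|\int_0^TR\,\rho\cdot\mathrm{d}X\Big| .
\]
By the Burkholder--Davis--Gundy, Young and H\"older inequalities,
\[
\EQ\Big(\int_0^T|\rho|^2\dd t\Big)^k\le C\big(\EQ(J^*)^{4k}\big)^{1/2}.
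\]
The same bound holds for $\Gamma J$, because $\int_0^T|\Gamma|^2\dd t$ has all moments by Corollary \ref{cor:gamma} and the energy inequalities \cite{Kaz}. It remains to use \eqref{change} twice.
\end{proof}

\section{Differentiability of quadratic FBSDEs with singular drift}\label{sec:diff}

We return to general data. The estimates of Section \ref{sec:second} hold for the functionals $\Psi^n$, uniformly in $n$.

\subsection{Malliavin differentiability}

\begin{thm}\label{thm:mall}
The solution $(Y^x,Z^x)$ belongs to $\mathbb L_{1,2}\times(\mathbb L_{1,2})^d$. For every $k\ge2$ we have $Y^x_t\in\mathbb D^{1,k}$ for all $t$, and
\[
\sup_x\ \esssup_{r}\ \E\Big[\esssup_t|D_rY^x_t|^k+\Big(\int_0^T|D_rZ^x_t|^2\dd t\Big)^{k/2}\Big]<\infty .
\]
\end{thm}

\begin{proof}
By the chain rule, the $l$-th component of $D_r\Psi^n(X^x)$ is $\partial_J\Psi^n(X^x)$ with $J=D^l_rX^x$. Lemma \ref{lem:forward} and Proposition \ref{prop:J} bound its norm $\|\cdot\|_{(k)}$ uniformly in $n$, $r$ and $x$. Since $\Psi^n(X^x)\to(Y^x,Z^x)$ and $D$ is closed, the limit lies in the stated spaces, and the derivatives converge weakly in $L^2(\mathrm{d}r\otimes\mathrm{d}t\otimes\PP)$. Suitable convex combinations of them converge almost everywhere. Fatou's lemma gives the estimate.
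\end{proof}

\subsection{Classical differentiability}

\begin{thm}\label{thm:class}
For every $k\ge2$, the map $x\mapsto(Y^x,Z^x)\in\cS^k\times\cH^k$ is Lipschitz. Moreover:
\begin{itemize}
\item[(a)] If $\Phi(\omega)$ depends only on $\omega|_{[\delta,T]}$ for some $\delta>0$, the map is of class $C^1$.
\item[(b)] If $g(t,x,\cdot,\cdot)$ is of class $C^1$ for all $(t,x)$, the map is differentiable at $x_0$ if and only if $x\mapsto\Phi(X^x)\in L^2$ is differentiable at $x_0$.
\item[(c)] In the Markovian case $Z^x$ has a continuous version, and for a.e.\ $r\le t$,
\[
\nabla Y^x_t=(Z^x_t)^\top\nabla X^x_t,\qquad D_rY^x_t\,\nabla X^x_r=\nabla Y^x_t,\qquad D_rZ^x_t\,\nabla X^x_r=\nabla Z^x_t .
\]
\end{itemize}
\end{thm}

\begin{remark}
The equivalence in (b) fails if the hypotheses of both (a) and (b) are dropped. For $d=1$, $b=0$, $g=|y|$ and $\Phi(\omega)=\sin\omega_0$, the one-sided derivatives of $Y^x_0$ at $x=0$ are $e^T$ and $e^{-T}$. If $g$ is also $C^1$ in $x$, as in \cite{ILM}, Theorems \ref{thm:mall} and \ref{thm:class} allow one to differentiate \eqref{bsde} and so to recover the linear BSDEs of that paper.
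\end{remark}

The proof rests on two lemmas. The first treats perturbations that keep the starting point fixed.

\begin{lemm}\label{lem:mazur}
Let $(\hat X^\zeta)_{|\zeta|\le1}$, $\zeta\in\R^d$, be an admissible family with a common starting point $x$. If $\zeta\mapsto\hat X^\zeta$ is $C^1$ in every $\cS^k$, then $\zeta\mapsto\Psi(\hat X^\zeta)$ is $C^1$ in $\cS^2\times\cH^2$.
\end{lemm}

\begin{proof}
By Proposition \ref{prop:bound} and Corollary \ref{cor:gamma}, the sequence $(\cD_rY^n_t,\cD_rZ^n_t,\cD_rY^n_T)$ is bounded in $L^2(\mathrm{d}r\otimes\mathrm{d}t\otimes\mathbf W_x)$. By Mazur's lemma there are convex combinations $\bar\Psi^n=(\bar Y^n,\bar Z^n)$ of $\Psi^n,\Psi^{n+1},\dots$ for which these three derivatives converge strongly. The functionals $\bar\Psi^n$ still converge to $\Psi$, and they satisfy \eqref{mean} and Propositions \ref{prop:bound} and \ref{prop:J}.

The maps $\zeta\mapsto\bar\Psi^n(\hat X^\zeta)$ are $C^1$. Their partial derivatives are $\partial_J\bar\Psi^n(\hat X^\zeta)$, where $J$ is the corresponding partial derivative of $\hat X^\zeta$. It suffices to show that these derivatives are Cauchy, uniformly in $\zeta$. The directions $J$ form a compact subset of $\cS^{16}$, and $J_0=0$. By truncation and backward time averaging, each of them is a limit in $\cS^{16}$ of processes $\int_0^\cdot\dot J_r\dd r$ with $\dot J$ bounded and adapted. By Proposition \ref{prop:J}, it is therefore enough to treat one fixed $J$ of this form. In that case
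\[
\partial_J\bar Y^n_t=\int_0^t\cD_r\bar Y^n_t\cdot\dot J_r\dd r,\qquad
\partial_J\bar Z^n_t=\int_0^t(\cD_r\bar Z^n_t)^\top\dot J_r\dd r .
\]
Under the measure $\Q$ associated with $\hat X^\zeta$, this process has law $\mathbf W_x$. So both sequences are Cauchy in $L^2(\mathrm{d}t\otimes\Q)$, and $\partial_J\bar Y^n_T$ is Cauchy in $L^2(\Q)$, uniformly in $\zeta$.

Let $F=\partial_J\bar Y^n-\partial_J\bar Y^m$. By \eqref{mean} and Proposition \ref{prop:bound}, $|\EQ_tF_s-F_t|\le C_J(s-t)^\gamma$. Average this over $s\in[t,t+h]$, or take $s=T$ if $t+h>T$. We obtain
\[
|F_t|\le\EQ_t\Big[\frac1h\int_0^T|F_s|\dd s+|F_T|\Big]+C_Jh^\gamma .
\]
By Doob's inequality, $F^*\to0$ in $L^2(\Q)$ as $n,m\to\infty$, uniformly in $\zeta$. All higher moments are bounded by Proposition \ref{prop:J}. Hence \eqref{change} and interpolation give the uniform Cauchy property under $\PP$.
\end{proof}

The second lemma treats small times. For $(Y,Z)\in\cS^2\times\cH^2$, let $\Pi_\eps(Y,Z)$ coincide with $(Y,Z)$ on $[\eps,T]$. On $[0,\eps)$, let it be the martingale $\E[Y_\eps|\F_t]$ together with its integrand. The linear operators $\Pi_\eps$ are uniformly bounded.

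\begin{lemm}\label{lem:start}
On each ball, the Lipschitz constant of $x\mapsto(\mathrm{Id}-\Pi_\eps)(Y^x,Z^x)\in\cS^2\times\cH^2$ tends to $0$ as $\eps\to0$.
\end{lemm}

\begin{proof}
It suffices to bound $(\mathrm{Id}-\Pi_\eps)\partial_J\Psi^n(X^x)$ for $J=\nabla X^xe$ and $|e|=1$, uniformly in $n$ and locally uniformly in $x$. Only $J|_{[0,\eps]}$ enters this expression. By Proposition \ref{prop:J}, replacing $J$ with the constant $e$ changes it by at most $C\|\sup_{t\le\eps}|J_t-e|\|_{L^{16}}$. By Lemma \ref{lem:forward} and compactness, this tends to $0$ locally uniformly in $x$.

Constant directions give the components of $(\cD_0Y^n,\cD_0Z^n)$. Dropping the index $n$, we have
\[
\mathrm{d}\cD_0Y_t=-\mathrm{d}(A_t-A'_t)+\cD_0Z_t\dd B_t,
\]
where
\[
A_t=\int_0^t\cD_0G_v\dd v,\qquad A'_t=\int_0^t\cD_0Z_v\,b(v,X^x_v)\dd v .
\]
Thus the norm to be estimated is at most $C\|\sup_{t\le\eps}|A_t-A'_t|\|_{L^2(\PP)}$. By \eqref{mean}, $|A_t|\le\EQ_t|A_\eps|+C\eps^\gamma$ for $t\le\eps$. Doob's inequality and Proposition \ref{prop:davie} give $\EQ\sup_{t\le\eps}|A_t|^2\le C\eps^\gamma$. By Corollary \ref{cor:gamma} and \eqref{g2}, $\EQ\sup_{t\le\eps}|A'_t|\le C\eps^\gamma$. All moments of $A^*$ and $(A')^*$ are bounded, by \eqref{eqD}, \eqref{g3} and Proposition \ref{prop:J}. We conclude by interpolation and \eqref{change}.
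\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemma \ref{lem:forward} and Proposition \ref{prop:J}, the maps $x\mapsto\Psi^n(X^x)$ are Lipschitz in every $\cS^k\times\cH^k$, uniformly in $n$. Hence so is their limit. By interpolation it is enough to prove (a) and (b) for $k=2$. Necessity in (b) is clear, since $Y^x_T=\Phi(X^x)$.

Fix $x_0$ and $\eps\in(0,T)$, and put
\[
\hat X^\zeta_t=X^{x_0+\zeta}_t-(1-t/\eps)^+\zeta .
\]
Lemma \ref{lem:mazur} shows that $\zeta\mapsto\Psi(\hat X^\zeta)$ is $C^1$. On $[\eps,T]$ we have $\hat X^\zeta=X^{x_0+\zeta}$. By Remark \ref{rem:Psi}, the bounded pairs $\Psi(X^{x_0+\zeta})$ and $\Psi(\hat X^\zeta)$ solve BSDEs on that interval with the same driver $g(t,X^{x_0+\zeta}_t,\cdot,\cdot)$. Let $\Delta^\zeta$ be their difference on $[\eps,T]$. Its terminal value is $\xi^\zeta=\Phi(X^{x_0+\zeta})-\Phi(\hat X^\zeta)$.

In case (a), take $\eps\le\delta$. Then $\xi^\zeta=0$, and so $\Delta^\zeta=0$ by uniqueness for Lipschitz BSDEs.

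In case (b), both terms of $\xi^\zeta$ are differentiable at $\zeta=0$, so $\xi^\zeta=\xi'\zeta+o(|\zeta|)$ in $L^2$ for some $\xi'$. The pair $\Delta^\zeta$ solves a linear BSDE with the uniformly bounded coefficients
\[
H^\zeta_t=\int_0^1\nabla_{(y,z)}g\big(t,X^{x_0+\zeta}_t,\Psi_t(\hat X^\zeta)+\theta\Delta^\zeta_t\big)\dd\theta .
\]
Apply Lemma \ref{lem:lusin} to the map $(t,x)\mapsto\nabla_{(y,z)}g(t,x,\cdot,\cdot)$, with values in the continuous functions on the closed ball of radius $K_0$. It shows that $H^\zeta\to H^0$ in measure as $\zeta\to0$. Let $\Delta'$ solve the linear BSDE with coefficients $H^0$ and terminal value $\xi'$. Then $\Delta^\zeta-\Delta'\zeta$ solves the BSDE with coefficients $H^\zeta$, terminal value $o(|\zeta|)$ and source term $(H^\zeta-H^0)\cdot\Delta'\zeta$. By dominated convergence this source is $o(|\zeta|)$ in $\cH^2$. Hence $\Delta^\zeta$ is differentiable at $0$.

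It follows that $x\mapsto\Pi_\eps(Y^x,Z^x)$ is $C^1$ on the unit ball around $x_0$ in case (a), and differentiable at $x_0$ in case (b). By Lemma \ref{lem:start}, these maps converge to $x\mapsto(Y^x,Z^x)$ in the Lipschitz seminorm on that ball as $\eps\to0$. Both properties are preserved under this convergence. This proves (a) and (b).

In the Markovian case, $\cD_r\bar\Psi^n_t=(\bar Z^n_t,\bar\Gamma^n_t)$ for $r\le t$, and this pair converges in measure to a pair $(Z_t,\Gamma_t)$. By \eqref{dJ}, $\partial_J\bar\Psi^n(X^{x_0})$ converges in measure to $(Z\cdot J,\Gamma J)$. The proof above identifies this limit on each $[\eps,T]$ with $\nabla(Y,Z)e$ when $J=\nabla Xe$. The proof of Theorem \ref{thm:mall} identifies it with $D^l_r(Y,Z)$ when $J=D^l_rX$. The identities in (c) now follow from $D_rX_t\nabla X_r=\nabla X_t$. The process $\nabla Y(\nabla X)^{-1}$ is a continuous version of $Z^\top$.
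\end{proof}

\section{Path regularity and the truncation error}\label{sec:path}

For a partition $\pi=\{0=t_0<\dots<t_m=T\}$, let $|\pi|$ denote its mesh.

\begin{thm}[Path regularity]\label{thm:path}
There are constants $c,C>0$, independent of $x$, and a version of $Z=Z^x$ such that, for every partition $\pi$,
\[
\E\exp\Big(c\sum_{j<m}|Z_{t_{j+1}}-Z_{t_j}|^2\Big)\le C,\qquad
\E\exp\Big(\frac c{|\pi|}\sum_{j<m}\int_{t_j}^{t_{j+1}}|Z_t-Z_{t_j}|^2\dd t\Big)\le C .
\]
Moreover, for every $k\ge1$,
\[
\E\Big(\sum_{j<m}\int_{t_j}^{t_{j+1}}|Z_t-Z_{t_j}|^2\dd t\Big)^k\le C_k|\pi|^k,\qquad
\E\sup_{t\le v\le s}|Y^x_v-Y^x_t|^{2k}\le C_k(s-t)^k .
\]
\end{thm}

\begin{proof}
Take any increasing finite sequence of times $t_j$, and put $\zeta_j=|Z^n_{t_j}-Z^n_{t_{j-1}}|^2$. By Corollary \ref{cor:gamma}, $\EQ_{t_j}\sum_{i\ge j}\zeta_i\le4K_0^2+C$. Garsia's energy inequality \cite{Gar} gives $\EQ(\sum_j\zeta_j)^k\le k!\,(4K_0^2+C)^k$ for all integers $k\ge1$. With \eqref{change}, this proves the first bound for $Z^n$, uniformly in $n$.

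Along a subsequence, $Z^n_t\to Z_t$ in $L^2$ for all $t$ in a set $I$ of full measure. By Fatou's lemma, the first bound holds for $Z$ and for times in $I$. In particular $t\mapsto Z_t\in L^2$ has finite $2$-variation on $I$. It therefore has one-sided limits along $I$, and at most countably many discontinuities. Redefine $Z_t$ as the right limit along $I$ for $t<T$, and as the left limit for $t=T$. The new process is adapted and right continuous in $L^2$, so it has a progressive modification. This is the required version, and the first bound extends to all times by Fatou's lemma.

The sum of integrals is at most $|\pi|\int_0^1\sum_j|Z_{t_j+\theta(t_{j+1}-t_j)}-Z_{t_j}|^2\dd\theta$. For each $\theta$, the integrand is dominated by the sum of squared increments along a refinement of $\pi$. Jensen's inequality gives the second bound, and the third follows from it. The bound for $Y^x$ holds because $Z^x$ and $g(t,X^x_t,Y^x_t,Z^x_t)$ are bounded.
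\end{proof}

The order in $|\pi|$ cannot be improved, as one sees for $d=1$, $b=g=0$ and $\Phi(\omega)=\sin\omega_T$.

In \cite{ILM,LFM} the driver is replaced by $g(t,x,\rho_n(y),\rho_n(z))$. Here $\rho_n$ acts on each coordinate, is bounded and Lipschitz, and equals the identity on $[-n,n]$.

\begin{cor}\label{cor:trunc}
For $n\ge K_0$, the solution of the truncated BSDE is $(Y^x,Z^x)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:bound}, $(Y^x,Z^x)$ solves the truncated equation. That equation has a Lipschitz driver, and hence only one solution in $\cS^2\times\cH^2$.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

\subsection{The growth of the Lipschitz constant in $y$}

\begin{thm}\label{thm:alpha}
Let $\alpha>2$, $d=1$, $T=2$ and $b=0$. There are a bounded Lipschitz functional $\Phi$ and a Borel driver $g$ with
\[
|g|\le1,\qquad|g(t,x,y,z)-g(t,x,y',z')|\le|z|^\alpha|y-y'|+|z-z'|,
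\]
for which the following holds. For every $x$, the BSDE \eqref{bsde} has a unique solution in $\cS^\infty\times\cH^2$, and $Y^x_1\notin\mathbb D^{1,2}$. The map $x\mapsto Y^x_1\in L^1$ is nowhere differentiable.
\end{thm}

\begin{proof}
We build a driver that amplifies small past-dependent terms of the terminal value into a Weierstrass function. Choose $\eps\in(0,1/4)$ with $(1-3\eps)\alpha\ge2+\eps$, and an integer $R\ge4/\eps$. Let $n_1$ be an integer, large enough for all the inequalities below, and set
\[
n_{k+1}=n_k^R,\qquad a_k=n_k^{-\eps},\qquad t_k=1+n_k^{-2},\qquad I_k=[t_{k+1},t_k).
\]
Then $\sum_{i>k}a_i\le2n_k^{-4}$. Define
\[
u(t,x)=\sum_{k:\,t_k>t}a_ke^{-n_k^2(t_k-t)/2}\sin(n_kx).
\]
This function solves the backward heat equation on $[0,1)$ and on each $I_k$.

\emph{The amplification factor.} Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $t\in I_k$ put
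\[
\bar\lambda(t)=\frac{\log n_{k+1}}{|I_k|}\le n_k^{2+\eps},\qquad\lambda(t,x)=\bar\lambda(t)\,\chi(n_k^\eps\cos n_kx).
\]
Put $\lambda=\bar\lambda=0$ for $t\notin(1,t_1)$. For $t>1$ let
\[
M(t)=\exp\int_t^2\bar\lambda(s)\dd s,\qquad w(t,x)=\E\exp\int_t^2\lambda(s,x+B_{s-t})\dd s .
\]
Then $\partial_tw+\frac12\partial_x^2w+\lambda w=0$. We have
\[
\PP\big(|\cos n_k(x+B_\sigma)|\le2n_k^{-\eps}\big)\le Cn_k^{-\eps}\big(1+n_k^{-1}\sigma^{-1/2}\big).
\]
Consequently $\E\int_t^2(\bar\lambda(s)-\lambda(s,x+B_{s-t}))\dd s\le CR\sum_kn_k^{-\eps}\log n_k\le\log2$. Jensen's inequality and Duhamel's formula now give
\begin{equation}\label{w}
\tfrac12M(t)\le w(t,x)\le M(t),\qquad|\partial_xw(t,x)|\le2n_k^3M(t)\quad\text{for }t\ge t_{k+1}.
\end{equation}

\emph{The data.} Let
\[
\phi_k(x)=\frac{a_k\sin(n_kx)}{w(t_k,x)},\qquad\Phi(\omega)=\sum_{k\ge1}\phi_k(\omega_{t_k}).
\]
For $k\ge2$ we have $M(t_k)\ge n_k\ge n_{k-1}^3$. So \eqref{w} gives $|\phi_k'|\le10a_k$, and $\Phi$ is bounded and Lipschitz. With $\varsigma(r)=(r\wedge1)\vee(-1)$, define
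\[
g(t,x,y,z)=\min\big\{1,\big(|z|-\lambda(t,x)^{1/\alpha}\big)^+\big\}\;\varsigma\big(\lambda(t,x)(y-u(t,x))\big).
\]
The first factor vanishes unless $\lambda\le|z|^\alpha$. Hence $g$ satisfies the stated bounds.

\emph{The solution.} Let $X=x+B$ and $\theta_k=\sum_{i>k}\phi_i(X_{t_i})$. Set
\[
(Y_t,Z_t)=\begin{cases}
(u,\partial_xu)(t,X_t),&t<1,\\
(u+\theta_kw,\ \partial_xu+\theta_k\partial_xw)(t,X_t),&t\in I_k,\\
(\Phi(X),0),&t\ge t_1,
\end{cases}
\]
and $Y_1=u(1,X_1)$. By the choice of $\phi_k$, the process $Y$ is continuous at each $t_k$. For $t\in I_k$ we have $|\theta_k|\le4n_k^{-4}/M(t)$. By \eqref{w},
\[
|\theta_kw|\le4n_k^{-4},\qquad|\lambda\theta_kw|\le1,\qquad|\theta_k\partial_xw|\le1 .
\]
So $Y$ is bounded, and it is continuous at $t=1$. If $t\in I_k$ and $\lambda(t,X_t)\ne0$, then $|\cos n_kX_t|\ge n_k^{-\eps}$, and
\[
|Z_t|\ge e^{-1/2}n_k^{1-2\eps}-\sum_{i<k}n_i-1\ge1+n_k^{1-3\eps}\ge1+\lambda(t,X_t)^{1/\alpha}.
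\]
Therefore $g(t,X_t,Y_t,Z_t)=\theta_k(\lambda w)(t,X_t)$ on $I_k$. By It\^o's formula, $(Y,Z)$ satisfies the BSDE on each $[t_k,2]$ and on $[0,1)$. Since $Y$ and $g$ are bounded, $Z\in\cH^2$, and $(Y,Z)$ solves \eqref{bsde} on $[0,2]$. The driver is Lipschitz in $(y,z)$ on each $[t_k,2]$ and vanishes on $[0,1]$. Together with continuity at $t=1$, this gives uniqueness.

Finally, $Y^x_1=\psi(x+B_1)$ with $\psi(y)=e^{-1/2}\sum_ka_k\sin(n_ky)$. Testing against $\sin(n_ky)$ gives $\int_0^{2\pi}|\psi(y+\pi/n_k)-\psi(y)|\dd y\ge ca_k$. Hence, for every $x$,
\[
n_k\,\E\big|Y_1^{x+\pi/n_k}-Y^x_1\big|\ge c'\,n_k^{1-\eps}\to\infty .
\]
This excludes differentiability at $x$. It also excludes $Y^x_1\in\mathbb D^{1,2}$. Indeed, $Y^{x+h}_1$ is a Cameron--Martin shift of $Y^x_1$ of size $|h|$, and such a shift changes an element of $\mathbb D^{1,2}$ by $O(|h|)$ in $L^1$.
\end{proof}

\subsection{Critical drifts}

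\begin{prop}\label{prop:crit}
Let $p,q\in[2,\infty)$ with $d/p+2/q\ge1$. There are Markovian data, with $b\in L^q(0,T;L^p(\R^d))$, $\phi\in C_c^\infty$ and $g=g(t,x)$ bounded, for which $Z^x$ is unbounded for every $x$. There are also such data for which $x\mapsto Y^x_0$ is not Lipschitz on $\R^d\setminus\{0\}$.
\end{prop}

\begin{proof}
Fix $t_0\in[0,T)$ and let $\varrho=((t-t_0)^2+|x|^4)^{1/4}$. Let $u$ be compactly supported and smooth away from $(t_0,0)$, with $u=x_1\log\log(1/\varrho)$ for $\varrho\le r_0$. Then $|\nabla u|\to\infty$ as $\varrho\to0$. We take $r_0$ so small that $|\nabla u|\ge1$ for $0<\varrho\le r_0$. Put
\[
b=-\frac{\partial_tu+\frac12\Delta u}{|\nabla u|^2}\,\nabla u\;1_{\{0<\varrho<r_0\}},\qquad
g=-\big(\partial_tu+\tfrac12\Delta u\big)1_{\{\varrho\ge r_0\}},\qquad\phi=u(T,\cdot).
\]
Then $g$ is bounded, and $|b|\le C/(\varrho\log(1/\varrho))$ on its support. Let $\bar p\in(d,\infty]$ satisfy $d/\bar p+2/q=1$. For $t$ near $t_0$,
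\[
\|b(t,\cdot)\|_{L^{\bar p}}\le C|t-t_0|^{-1/q}\big/\big|\log|t-t_0|\big| .
\]
Thus $b\in L^q_tL^{\bar p}_x$. Since $p\le\bar p$ and the support is compact, $b\in L^q_tL^p_x$.

In the same way $b\in L^2_tL^\infty_x$. By Girsanov's theorem, \eqref{sde} has a weak solution, and the law of any solution is equivalent to $\mathbf W_x$. If $(0,x)\ne(t_0,0)$, its graph almost surely avoids $(t_0,0)$. The drift is locally bounded away from that point, so localisation gives pathwise uniqueness and a strong solution. By It\^o's formula, $(Y^x_t,Z^x_t)=(u,\nabla u)(t,X^x_t)$. For $t_0>0$ the process $Z^x$ is unbounded. For $t_0=0$ the function $Y^x_0=u(0,x)$ is not Lipschitz.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:forward}}\label{app}

We use Zvonkin's transformation. Let $b_n$ be the mollified drifts, $X^{n,x}$ the corresponding solutions, and $w_n$ the solution of
\[
\partial_tw_n+\tfrac12\Delta w_n+(b_n\cdot\nabla)w_n+b_n=\lambda w_n,\qquad w_n(T,\cdot)=0 .
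\]
Let $w$ solve the same equation for $b$. We use the maximal regularity theorem \cite[Theorem 3.1]{XXZZ}, whose proof applies in every dimension, together with Sobolev embedding. They give existence and uniqueness for these equations and, for $\lambda$ large, the following bounds uniformly in $n$. The functions $\partial_tw_n$ and $\nabla^2w_n$ are bounded in $\LL$. The gradients $\nabla w_n$ are H\"older continuous in $x$, and $|w_n|+|\nabla w_n|\le\frac12$. By compactness and uniqueness, $w_n\to w$ and $\nabla w_n\to\nabla w$ locally uniformly. The local $L^2$ estimate for the heat equation then gives $\nabla^2w_n\to\nabla^2w$ in $L^2_{\rm loc}$.

Apply It\^o's formula to $X^{n,x}_t+w_n(t,X^{n,x}_t)$ and differentiate in $x$. The matrix process $J^n_t=(I+\nabla w_n(t,X^{n,x}_t))\nabla X^{n,x}_t$ satisfies
\[
\mathrm{d}J^n_t=A^0_n(t,X^{n,x}_t)J^n_t\dd t+\sum_{l=1}^dA^l_n(t,X^{n,x}_t)J^n_t\dd B^l_t,
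\]
where $A_n^0=\lambda\nabla w_n(I+\nabla w_n)^{-1}$ and $A^l_n=\nabla\partial_lw_n(I+\nabla w_n)^{-1}$. The family $(X^{n,x})$ is admissible. By \eqref{change} and \eqref{g3}, the integrals $\int_0^T|A^l_n(t,X^{n,x}_t)|^2\dd t$ have exponential moments of all orders, uniformly in $n$ and $x$. It\^o's formula for $\log(1+|J^n|^2)$ and for $\log(1+|(J^n)^{-1}|^2)$ therefore bounds $J^n$ and $(J^n)^{-1}$ in every $\cS^k$.

Let $x_n\to x$. Pathwise uniqueness and the argument of Gy\"ongy and Krylov \cite{GK} give $X^{n,x_n}\to X^x$ uniformly in probability, and hence in every $\cS^k$. By Lemma \ref{lem:lusin}, the coefficients $A^l_n(\cdot,X^{n,x_n})$ converge in every $\cH^k$, to limits that depend only on $x$. The stability of linear SDEs and the moment bounds show that $\nabla X^{n,x_n}$ and its inverse converge in every $\cS^k$. Thus $X^{n,x}$ and $\nabla X^{n,x}$ converge locally uniformly in $x$, and $x\mapsto X^x$ is $C^1$. Finally, $D_rX^{n,x}_t=\nabla X^{n,x}_t(\nabla X^{n,x}_r)^{-1}$, and this identity passes to the limit because $D$ is closed. \qed

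\end{document}
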